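\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sch}{{\mathbb S}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\TS}{{\mathcal S}}
\newcommand{\TQ}{{\mathcal Q}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
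\numberwithin{equation}{section}

\begin{document}

\title[Vanishing theorems for logarithmic forms]
{Vanishing theorems for logarithmic forms on wonderful varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang conjectured that the sheaves of logarithmic forms on the wonderful
variety of a hyperplane arrangement have no higher cohomology after a
twist by any nef line bundle of the permutohedral variety. We prove the
conjecture over every field, and extend it to all tensor products of
Schur functors of dual tautological bundles. The main step shows, by a
comparison of Hilbert functions, that certain initial modules are
radical.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field, $E=\{1,\dots,n\}$, and let $L\subseteq K^E$ be a
linear subspace contained in no coordinate hyperplane. The wonderful
variety $W_L$ of De Concini and Procesi \cite{DP} is the closure, in the
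permutohedral toric variety $X$, of the complement of the coordinate
hyperplanes in $\PP(L)$. It is smooth, and its boundary $D$ has simple
normal crossings. The nef line bundles $\LL_P$ on $X$ come from lattice
generalized permutohedra $P$. Wang conjectured in
\cite[Conjecture B]{W} that
\begin{equation}\tag{$*$}\label{conj}
H^q\bigl(W_L,\ \Omega^p_{W_L}(\log D)\otimes\LL_P\bigr)=0
\qquad\text{for all } p\geq 0,\ q>0 \text{ and all } P.
\end{equation}
The case $p=0$ is a theorem of Eur, Fink and Larson \cite{EFL}, and the
case $P=\{0\}$ is a theorem of Liu \cite{L}. As explained in \cite{W},
results of Larson give \eqref{conj} when the characteristic is zero and
$P$ is a realizable polymatroid. Wang proved that the Euler
characteristics in \eqref{conj} are non-negative.

We prove \eqref{conj} in general, as a case of a theorem on the
tautological bundles $\TS_L$ of Berget, Eur, Spink and Tseng
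\cite{BEST}. Theorem \ref{main} says that
$$\Sch^{\lambda^1}(\TS_{L_1}^\vee)\otimes\cdots\otimes
\Sch^{\lambda^k}(\TS_{L_k}^\vee)\otimes\LL_P$$
has no higher cohomology on $W_L$, and gives a spanning set for its
sections. Here the $\Sch^{\lambda^i}$ are Schur functors, the subspaces
$L_i$ need not be related to $L$ or to each other, and the
characteristic is arbitrary. On $X$ itself, for one bundle and no twist,
the vanishing is due to Eur \cite{Eu} for exterior and symmetric powers,
and goes back to Berget and Fink \cite{BF1} for Schur functors in
characteristic zero.

Our method comes from the work of Conca, De Negri and Gorla on maximal
minors \cite{CDG}, where radical initial ideals are detected through
Hilbert series alone. They do this in two ways, and we need both. One is
their rigidity theorem: a multigraded ideal with the Hilbert series of a
radical Borel fixed ideal is radical. It reduces the problem from $W_L$
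to a reduced union $Z$ of torus orbits, a reduction already made in
\cite{EFL}; see Section \ref{wond}. The other is to exhibit a
square-free candidate for the initial ideal, check one inclusion, and
let the Hilbert series exclude all correction terms. In Section
\ref{init} we apply this to the module $\bigwedge^p\TS_L^\vee|_Z$. We
compute its Hilbert polynomial by exchanging the roles of the vector
bundle and of the polarization. The initial module turns out to be a sum
of structure sheaves of schemes of the same type as $Z$, so the argument
can be iterated.

These schemes are introduced in Section \ref{trop} and are described by
tropically convex sets. Displaced fans and tropical convexity were used
to compute Euler characteristics of tautological classes by Berget and
Fink \cite{BF2} and by Wang \cite{W}. Our new contribution is Theorem
\ref{radical}, which realizes counts of this kind by filtrations of
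sheaves.

\section{Tropical polyhedra and unions of orbits}\label{trop}

Cohomology commutes with field extensions, so from now on $K$ is
algebraically closed. We assume $n\geq 2$. For $y\in\RR^E$ and
$A\subseteq E$ we write $y(A)=\sum_{i\in A}y_i$, and $\one_A$ is the
indicator vector of $A$. The space $N=\RR^E/\RR\one_E$ carries the norm
$\|u\|=\max u_i-\min u_i$.

The letters $\sigma,\tau$ denote closed cones of the braid fan. Such a
cone is spanned by the $\one_A$, with $A$ in a chain of non-empty proper
subsets of $E$. The toric variety of this fan is $X$, its torus is
$T=(K^*)^E/K^*$, and $V(\tau)$ is the orbit closure of $\tau$. A maximal
cone $\sigma$, with chain $A_1\subset\dots\subset A_{n-1}$, gives a
chart $U_\sigma=\Spec K[x_1,\dots,x_{n-1}]$ on which
$$t^m=\prod_a x_a^{m(A_a)}\qquad\text{for } m\in\ZZ^E,\ m(E)=0.$$
For $\alpha\in\NN^{n-1}$ let $\sigma_\alpha$ be the face of $\sigma$
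spanned by the $\one_{A_a}$ with $\alpha_a=0$. The monomial $x^\alpha$
is non-zero on $V(\tau)\cap U_\sigma$ if and only if
$\tau\subseteq\sigma_\alpha$.

\begin{definition}
A \emph{tropical polyhedron} is a finite, possibly empty, union
$\CC\subseteq N$ of closed convex polyhedra whose preimage in $\RR^E$ is
closed under coordinatewise minimum. We let $Z(\CC)\subseteq X$ be the
reduced union of the $V(\tau)$ with $\tau\cap\CC\neq\emptyset$.
\end{definition}

On $U_\sigma$ the ideal of $Z(\CC)$ is the square-free monomial ideal
described by
\begin{equation}\label{std}
x^\alpha\notin I_{Z(\CC)}\iff \sigma_\alpha\cap\CC\neq\emptyset .
\end{equation}

Every set defined by inequalities of the form $u_i\geq u_j$ is a
tropical polyhedron. So are translates and finite intersections of
tropical polyhedra. So is the neighbourhood
$$\CC^\delta=\{u:\dist(u,\CC)\leq\delta\}=\CC+[0,\delta]^E,$$
because $\min(c+a,c'+a')-\min(c,c')$ lies in $[0,\delta]^E$ whenever $a$
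and $a'$ do. A non-empty tropical polyhedron is contractible \cite{DS}.
Indeed, fix a point $c$ of it; then $\min(u,c+s\one_E)$ moves from $u$
to the class of $c$ as $s$ decreases from $\max(u_i-c_i)$ to
$\min(u_i-c_i)$.

\begin{lemma}\label{nerve}
Let $\CC$ be a tropical polyhedron and $Z=Z(\CC)$.
\begin{itemize}
\item[(a)] $H^q(Z,\OO_Z)=0$ for $q>0$, and $H^0(Z,\OO_Z)=K$ if
$\CC\neq\emptyset$.
\item[(b)] Let $\FF$ be a vector bundle on $X$ and let $(\DD_j)$ be a
finite family of tropical polyhedra, each a union of cones of the braid
fan. If $\chi(V(\tau),\FF)=\#\{j:\tau\subseteq\DD_j\}$ for every $\tau$,
then
$$\chi(Z,\FF)=\#\{j:\CC\cap\DD_j\neq\emptyset\}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ be the poset of the cones that meet $\CC$. Consider the complex
\begin{equation}\label{res}
0\to\OO_Z\to\bigoplus_{\tau_0}\OO_{V(\tau_0)}\to
\bigoplus_{\tau_0<\tau_1}\OO_{V(\tau_1)}\to
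\bigoplus_{\tau_0<\tau_1<\tau_2}\OO_{V(\tau_2)}\to\cdots
\end{equation}
indexed by the chains of $Q$, with the simplicial differential. Its part
of degree $\alpha$ on $U_\sigma$ is zero if $\sigma_\alpha\notin Q$.
Otherwise it is the augmented cochain complex of the poset
$Q_{\leq\sigma_\alpha}$, which has a maximum. Hence \eqref{res} is
exact.

Let $\DD$ be a tropical polyhedron that is a union of cones, and set
$Q_\DD=\{\tau\in Q:\tau\subseteq\DD\}$. Cover $\CC\cap\DD$ by the sets
$\CC\cap\tau$, and the order complex of $Q_\DD$ by those of the
$Q_{\leq\tau}$, for $\tau\in Q_\DD$. In either cover a subfamily has a
common point exactly when the intersection of its cones meets $\CC$, and
the common part is then contractible. By the nerve theorem
\cite[Thm.~10.6]{Bj}, $Q_\DD$ is homotopy equivalent to $\CC\cap\DD$. It
is therefore empty or contractible.

Each $V(\tau)$ is a complete toric variety, so \eqref{res} identifies
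$H^*(Z,\OO_Z)$ with the cohomology of $Q=Q_N$. This gives (a). For (b)
we tensor \eqref{res} with $\FF$ and obtain
$$\chi(Z,\FF)=\sum_j\ \sum_{\substack{\tau_0<\dots<\tau_k\text{ in }Q\\
\tau_k\subseteq\DD_j}}(-1)^k=\sum_j\chi(Q_{\DD_j}).$$
\end{proof}

We apply Lemma \ref{nerve} to two kinds of bundles. First, let
$P\subset\RR^E$ be a lattice generalized permutohedron, that is, a
lattice polytope whose edges are parallel to vectors
$\one_{\{i\}}-\one_{\{j\}}$. The line bundle $\LL_P$ is generated by the
sections $t^m$ with $m\in P\cap\ZZ^E$. For such an $m$ set
$$C_m=\{u\in N: m\text{ minimizes }\langle u,-\rangle\text{ on }P\}.$$
This normal cone is defined by inequalities $u_i\geq u_j$. The Euler
characteristic of $\LL_P$ on $V(\tau)$ is the number of lattice points
in the corresponding face of $P$, that is,
$\#\{m:\tau\subseteq C_m\}$. Hence
\begin{equation}\label{chiP}
\chi(Z(\CC),\LL_P)=\#\{m:\CC\cap C_m\neq\emptyset\}.
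\end{equation}

Next, let $L\subseteq K^E$ be any subspace. Let $v_i\in L^*$ be the
restriction of the $i$-th coordinate, and let $M$ be the matroid of
$v_1,\dots,v_n$. The tautological bundle $\TS_L\subseteq\OO_X^E$ is the
subbundle with fibre $t^{-1}L$ over $t\in T$, and
$\TQ_L=\OO_X^E/\TS_L$; see \cite{BEST}. The dual $\TS_L^\vee$ is
generated by the coordinate sections $e_i=t_i^{-1}v_i$. Thus on each
chart $\bigwedge^p\TS_L^\vee$ is the $\ZZ^E$-graded submodule of
$K[t_1^{\pm1},\dots,t_n^{\pm1}]\otimes\bigwedge^pL^*$ generated by the
elements
$$e_I=t^{-\one_I}v_I,\qquad\text{where } v_I=\bigwedge_{i\in I}v_i
\text{ and } |I|=p.$$
For $u\in N$ let $M_u$ be the matroid whose bases are the bases of $M$
of maximal $u$-weight, and set
$$G_I=\{u\in N: I\text{ is independent in }M_u\}.$$

\begin{lemma}\label{greedy}
Let $I\subseteq E$ with $|I|=p$.
\begin{itemize}
\item[(a)] $G_I$ is a tropical polyhedron and a union of cones of the
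braid fan.
\item[(b)] If $u\in G_I$, then $v_I$ is not in the span of the $v_J$
with $|J|=p$ and $u(J)>u(I)$.
\item[(c)] For every tropical polyhedron $\CC$ one has
$$\textstyle\chi(Z(\CC),\bigwedge^p\TS_L^\vee)=
\#\{J:|J|=p,\ \CC\cap G_J\neq\emptyset\}.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the greedy algorithm, $I$ is dependent in $M_u$ if and only if it
contains all the elements of minimal weight of some circuit of $M$. So
$G_I$ is defined by the conditions
$\min_{i\in C\setminus I}u_i\leq\min_{i\in C\cap I}u_i$, one for each
circuit $C$, where $\min\emptyset=+\infty$. These conditions are closed,
depend only on the ordering of the coordinates, and are preserved by
coordinatewise minimum.

(b) Extend $I$ to a basis $B$ of maximal weight. Each $v_j$ is a
combination of the $v_b$ with $b\in B$ and $u_b\geq u_j$. Hence each
$v_J$ is a combination of the $v_H$ with $H\subseteq B$ and
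$u(H)\geq u(J)$. These $v_H$ are part of a basis of $\bigwedge^pL^*$
that contains $v_I$.

(c) Eur \cite{Eu} computed the cohomology of the exterior powers of
$\TQ_L$ over any field. We only use the resulting Euler characteristic:
$\chi(X,\bigwedge^p\TQ_L)$ is the number of $p$-subsets of $E$ whose
complement spans $M$. The involution $t\mapsto t^{-1}$ of $X$ exchanges
$\TS_L^\vee$ and $\TQ_{L^\perp}$, so $\chi(X,\bigwedge^p\TS_L^\vee)$ is
the number of independent $p$-sets of $M$.

If $\tau$ has chain $A_1\subset\dots\subset A_{k}$, put $A_0=\emptyset$
and $A_{k+1}=E$. Then $V(\tau)$ is the product of the permutohedral
varieties of the sets $A_i\setminus A_{i-1}$. On it the class of $\TS_L$
is the sum of the tautological classes of the minors $M|A_i/A_{i-1}$
\cite[\S5]{BEST}. The direct sum of these minors is $M_u$, for $u$ in
the relative interior of $\tau$. The K\"unneth formula gives
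$\chi(V(\tau),\bigwedge^p\TS_L^\vee)=\#\{J:|J|=p,\ \tau\subseteq G_J\}$,
and Lemma \ref{nerve}(b) applies.
\end{proof}

\section{Radical initial modules}\label{init}

Let $s_1,\dots,s_h$ be an ordered list of global sections that generate
an $\OO_X$-module $\MM$, and let $\MM_i$ be the submodule generated by
$s_1,\dots,s_i$. The \emph{initial module} of $\MM$ is the direct sum of
the cyclic modules $\MM_i/\MM_{i-1}$. We call $\MM_i/\MM_{i-1}$ the
\emph{summand of $s_i$}. In this section we determine these summands for
the two kinds of bundles of Section \ref{trop}, restricted to $Z(\CC)$.

Fix $w\in\RR^E$ with coordinates linearly independent over $\QQ$. We say
that a statement holds \emph{for small $\delta,\eps$} if there is a
$\kappa>0$ such that it holds whenever $0<\delta<\kappa$ and
$0<\eps<\kappa\delta$.

\begin{theorem}\label{radical}
Let $\CC$ be a tropical polyhedron and $Z=Z(\CC)$. The following hold
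for small $\delta,\eps$.
\begin{itemize}
\item[(a)] Order the generators $t^m$ of $\LL_P|_Z$ by increasing
$\langle w,m\rangle$. The summand of $t^m$ is the structure sheaf of
$Z(\CC^\delta\cap(C_m-\eps w))$. The constant $\kappa$ can be chosen
independently of $P$.
\item[(b)] Order the generators $e_I$ of $\bigwedge^p\TS_L^\vee|_Z$ by
decreasing $w(I)$. The summand of $e_I$ is the structure sheaf of
$Z(\CC^\delta\cap(G_I-\eps w))$.
\end{itemize}
\end{theorem}

Its main consequence is the following.

\begin{corollary}\label{onZ}
Let $\CC$ be a tropical polyhedron and let
$$\textstyle\FF=\bigwedge^{p_1}\TS_{L_1}^\vee\otimes\cdots\otimes
\bigwedge^{p_k}\TS_{L_k}^\vee\otimes\LL_P.$$
Then $H^q(Z(\CC),\FF)=0$ for $q>0$, and $H^0(Z(\CC),\FF)$ is spanned by
the sections $e_{I_1}\otimes\cdots\otimes e_{I_k}\otimes t^m$.
\end{corollary}

\begin{proof}
Call a list of generators of a module \emph{tropical} if each summand is
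the structure sheaf of some $Z(\CC')$, with $\CC'$ a tropical
polyhedron. Let $(s_i)$ be a tropical list for $\MM$. Since
$\bigwedge^p\TS_L^\vee$ is locally free, the modules
$\MM_i\otimes\bigwedge^p\TS_L^\vee$ filter
$\MM\otimes\bigwedge^p\TS_L^\vee$, with quotients of the form
$\bigwedge^p\TS_L^\vee|_{Z(\CC')}$. By Theorem \ref{radical} the
sections $s_i\otimes e_I$, ordered first by $i$ and then by $I$, form a
tropical list. The same holds for $\LL_P$.

Starting from $\OO_{Z(\CC)}$, we find that the sections in the statement
form a tropical list for $\FF|_{Z(\CC)}$. By Lemma \ref{nerve}(a) each
summand has no higher cohomology, and its global sections are spanned by
its generator. The long exact sequences conclude the proof.
\end{proof}

For the proof of Theorem \ref{radical} we need two facts about the
parameters.

\begin{lemma}\label{param}
Let $\CC,\mathcal A,\mathcal B\subseteq N$ be finite unions of closed
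convex polyhedra, and let $\tau$ and $C$ be closed convex polyhedral
cones. For small $\delta,\eps$:
\begin{itemize}
\item[(a)] $\tau$ meets $\CC^\delta\cap(C-\eps w)$ if and only if $\tau$
meets both $\CC\cap C$ and $C-w$.
\item[(b)] $\CC^\delta\cap(\mathcal A-\eps w)\cap\mathcal B$ is
non-empty if and only if
$\CC^\delta\cap\mathcal A\cap(\mathcal B+\eps w)$ is non-empty.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\CC\neq\emptyset$.

(a) If $c\in\tau\cap\CC\cap C$ and $d\in\tau\cap(C-w)$, then $c+\eps d$
lies in $\tau\cap(C-\eps w)$. It lies in $\CC^\delta$ once
$\eps\|d\|\leq\delta$. Conversely, if $\tau$ misses $C-w$, then it
misses $C-\eps w$, by scaling. If $\tau$ misses $\CC\cap C$, then
$\dist(-,\CC)+\dist(-,C)$ is positive on $\tau$. This function is
piecewise linear with finitely many pieces, so it has a positive minimum
on $\tau$. On $\CC^\delta\cap(C-\eps w)$ it is at most
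$\delta+\eps\|w\|$.

(b) The pairs $(\delta,\eps)$ with $\delta\geq0$ for which the second
set is non-empty form a finite union of polyhedra in the plane. For a
suitable $\kappa$, the region $0<\delta<\kappa$, $0<\eps<\kappa\delta$
is therefore contained in this union or disjoint from it. Translation by
$\eps w$ turns the first set into
$(\CC^\delta+\eps w)\cap\mathcal A\cap(\mathcal B+\eps w)$. It remains
to note that
$\CC^{\delta/2}\subseteq\CC^\delta+\eps w\subseteq\CC^{2\delta}$ when
$\eps\|w\|\leq\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radical}\,{\rm(a)}]
On $U_\sigma$ the bundle $\LL_P$ is free on $t^{m_\sigma}$, where
$m_\sigma$ is the vertex of $P$ that minimizes all the functions
$y\mapsto y(A_a)$. We have $t^m=x^{\beta}t^{m_\sigma}$ with
$\beta_a=m(A_a)-m_\sigma(A_a)$, and $\sigma_\beta=\sigma\cap C_m$. The
annihilator of the summand of $t^m$ is a monomial ideal. It does not
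contain $x^\alpha$ if and only if both of the following hold:
\begin{itemize}
\item[(1)] $x^{\alpha+\beta}\notin I_Z$;
\item[(2)] no lattice point $m'$ of the polytope
$$P'=\{y\in P: y(A_a)\leq m(A_a)+\alpha_a\text{ for all }a\}$$
satisfies $\langle w,m'\rangle<\langle w,m\rangle$.
\end{itemize}
By \eqref{std}, condition (1) says that $\sigma_\alpha$ meets
$\CC\cap C_m$.

The sets $A_a$ form a chain. So the inequalities above, together with
$y(E)=m(E)$ and a large integral box, define a lattice generalized
permutohedron. By the polymatroid intersection theorem of Edmonds
\cite{Ed}, the intersection of two lattice generalized permutohedra has
integral vertices. Hence $P'$ is a lattice polytope, and (2) says that
$m$ minimizes $w$ on $P'$. By linear programming duality, this means
that $m$ minimizes $w+\sum c_a\one_{A_a}$ on $P$ for some $c_a\geq0$
with $c_a=0$ whenever $\alpha_a>0$. (This is the weight splitting of
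Frank \cite{Fr}.) So (2) says that $\sigma_\alpha$ meets $C_m-w$.

By Lemma \ref{param}(a), conditions (1) and (2) together say that
$\sigma_\alpha$ meets $\CC^\delta\cap(C_m-\eps w)$, and we conclude by
\eqref{std}. As $P$ varies only finitely many cones $C_m$ occur, so one
$\kappa$ works for all $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{radical}\,{\rm(b)}]
We may assume $\CC\neq\emptyset$. Set $\FF=\bigwedge^p\TS_L^\vee$. Let
$\OO_X/J_I$ be the summand of $e_I$, and let
$$Z_I=Z(\CC^\delta\cap(G_I-\eps w)).$$
The ideal $J_I$ is monomial on every chart. We first show that
$J_I\subseteq I_{Z_I}$, and then compare Hilbert polynomials.

There is a $\delta_0>0$ such that every cone disjoint from $\CC$ has
distance at least $\delta_0$ from $\CC$. We may assume that
\begin{equation}\label{small}
\delta+p\,\eps\|w\|<\delta_0 .
\end{equation}
Suppose that on some chart $U_\sigma$ a monomial $x^\alpha$ lies in
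$J_I$ but not in $I_{Z_I}$. By \eqref{std} there is a point
$$y=\sum_a y_a\one_{A_a}\in\sigma_\alpha\cap\CC^\delta
\qquad\text{with}\qquad u=y+\eps w\in G_I.$$
Since $x^\alpha\in J_I$, there is a $\ZZ^E$-homogeneous relation in
$\FF(U_\sigma)$
$$x^\alpha e_I=\sum_J c_J\,x^{\gamma_J}e_J,\qquad c_J\in K^*,$$
in which every term satisfies $w(J)>w(I)$ or $x^{\gamma_J}\in I_Z$.
Homogeneity means that $x^{\gamma_J}t^{-\one_J}=x^\alpha t^{-\one_I}$.
Cancelling this monomial gives
\begin{equation}\label{rel}
v_I=\sum_J c_Jv_J .
\end{equation}
Moreover $\sum_a y_a\alpha_a=0$, because $y\in\sigma_\alpha$. So for
each term, with $\gamma=\gamma_J$, we have
$$y(J)-y(I)=\sum_a y_a\gamma_a\geq\sum_{\gamma_a>0}y_a
\geq\dist(y,\sigma_\gamma)\geq 0 .$$
If $w(J)>w(I)$, it follows that $u(J)>u(I)$. If $x^\gamma\in I_Z$, then
$\sigma_\gamma$ misses $\CC$, so
$\dist(y,\sigma_\gamma)\geq\delta_0-\delta$. Since
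$|w(J)-w(I)|\leq p\|w\|$, inequality \eqref{small} again gives
$u(J)>u(I)$. Thus \eqref{rel} contradicts Lemma \ref{greedy}(b). We have
obtained exact sequences
\begin{equation}\label{ker}
0\to\mathcal K_I\to\OO_X/J_I\to\OO_{Z_I}\to0 .
\end{equation}

Now let $P$ be the $d$-th dilate of the standard permutohedron, so that
$\LL_P$ is the $d$-th power of a fixed ample line bundle. The same
$\delta$ and $\eps$ will serve for all $d$, since only finitely many
cones $C_m$ occur. By \eqref{chiP},
\begin{equation}\label{count1}
\sum_I\chi(Z_I,\LL_P)=
\#\{(I,m):\CC^\delta\cap(G_I-\eps w)\cap C_m\neq\emptyset\}.
\end{equation}
To compute $\chi(Z,\FF\otimes\LL_P)$ we filter $\LL_P|_Z$ instead of
$\FF|_Z$. We apply part (a) with $-w$ in place of $w$, tensor with
$\FF$, and use Lemma \ref{greedy}(c):
\begin{equation}\label{count2}
\begin{split}
\chi(Z,\FF\otimes\LL_P)
&=\sum_m\chi\bigl(Z(\CC^\delta\cap(C_m+\eps w)),\FF\bigr)\\
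&=\#\{(I,m):\CC^\delta\cap G_I\cap(C_m+\eps w)\neq\emptyset\}.
\end{split}
\end{equation}
By Lemma \ref{param}(b), the numbers \eqref{count1} and \eqref{count2}
are equal. On the other hand,
$\chi(Z,\FF\otimes\LL_P)=\sum_I\chi(\OO_X/J_I\otimes\LL_P)$. So
\eqref{ker} yields
$$\sum_I\chi(\mathcal K_I\otimes\LL_P)=0\qquad\text{for all } d\geq1.$$
For large $d$ each term is non-negative, and it is positive unless
$\mathcal K_I=0$. Therefore all the $\mathcal K_I$ vanish.
\end{proof}

\begin{remark}
Let $n=3$, $L=\{y_1+y_2+y_3=0\}$, $p=1$, $\CC=N$ and $w_1>w_2>w_3$. Then
$Z=X$ is the blow-up of $\PP^2$ at the coordinate points. The sets
$G_{\{1\}}-\eps w$ and $G_{\{2\}}-\eps w$ contain the origin, so $e_1$
and $e_2$ have summand $\OO_X$. The set $G_{\{3\}}-\eps w$ misses the
origin and meets the rays through $\one_{\{3\}}$, $\one_{\{1,3\}}$ and
$\one_{\{2,3\}}$. The summand of $e_3$ is the structure sheaf of the
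total transform of the line $t_3=0$, as one expects from the relation
$t_1e_1+t_2e_2+t_3e_3=0$.
\end{remark}

\section{Wonderful varieties}\label{wond}

For a partition $\lambda$, let $\Sch^\lambda$ be the Schur functor, with
the convention that $\Sch^{(p)}=\operatorname{Sym}^p$ and
$\Sch^{(1,\dots,1)}$ is an exterior power. In positive characteristic it
is the dual Weyl functor. We can now state our main result.

\begin{theorem}\label{main}
Let $L\subseteq K^E$ be a subspace contained in no coordinate
hyperplane. Let $L_1,\dots,L_k\subseteq K^E$ be arbitrary subspaces,
$\lambda^1,\dots,\lambda^k$ partitions, and $P$ a lattice generalized
permutohedron. Set
$$\FF=\Sch^{\lambda^1}(\TS_{L_1}^\vee)\otimes\cdots\otimes
\Sch^{\lambda^k}(\TS_{L_k}^\vee)\otimes\LL_P .$$
Then:
\begin{itemize}
\item[(a)] $H^q(W_L,\FF)=0$ for all $q>0$.
\item[(b)] The natural map
$$\Sch^{\lambda^1}(K^E)\otimes\cdots\otimes\Sch^{\lambda^k}(K^E)\otimes
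H^0(X,\LL_P)\to H^0(W_L,\FF)$$
is surjective.
\end{itemize}
Both statements also hold with $W_L$ replaced by $Z(\CC)$, for any
tropical polyhedron $\CC$.
\end{theorem}

Let $\Sigma_L\subseteq N$ be the Bergman fan of $L$. It consists of the
$u$ whose minimum on each circuit is attained at least twice. Thus
$\Sigma_L=\bigcap_{i\in E}G_{\{i\}}$ is a tropical polyhedron. The next
proposition is due to Eur, Fink and Larson \cite{EFL}. We include a
proof based on the rigidity theorem of \cite{CDG}.

\begin{proposition}\label{limit}
For $z\in\ZZ^E$ outside a finite union of hyperplanes, the flat limit of
the translates $s^{-z}\cdot W_L$ as $s\to0$ is the scheme
$Z(\Sigma_L-z)$.
\end{proposition}

\begin{proof}
The ratios $(t_i:t_j)$ embed $X$ equivariantly in a product of
projective lines, one for each pair $i<j$. Let $\mathfrak p$ be the
multigraded prime ideal of $W_L$ in this product. Its multidegrees are
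the degrees of the projections of $W_L$ to products of $\dim W_L$
factors. On the open set $\PP(L)\cap T$, the generic fibre of such a
projection is defined by linear equations $t_i=c_{ij}t_j$. So every
multidegree is $0$ or $1$. By a theorem of Brion \cite{Br}, in the form
given in \cite[Props.~2.5 and 2.7]{CDG2}, $\mathfrak p$ has the Hilbert
series of a radical Borel fixed ideal. By \cite[Cor.~2.6]{CDG}, every
multigraded ideal with that Hilbert series is radical.

The limit $W_0$ is defined by the initial ideal of $\mathfrak p$ for a
weight, which has the same Hilbert series as $\mathfrak p$. Hence $W_0$
is reduced. For $z$ outside finitely many hyperplanes it is also
$T$-invariant, so it is the union of the orbits that it meets. By
Tevelev's lemma \cite[\S11]{Gu}, $W_0$ meets the orbit of $\tau$ if and
only if the relative interior of $\tau$ meets the tropicalization of
$s^{-z}\cdot(\PP(L)\cap T)$. This tropicalization is $\Sigma_L-z$. Since
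$W_0$ is closed, it equals $Z(\Sigma_L-z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that all the $\Sch^{\lambda^i}$ are exterior powers. For
$Z(\CC)$ the theorem is then Corollary \ref{onZ}. In particular it holds
for the special fibre of the flat family of Proposition \ref{limit}. By
semicontinuity, (a) holds for the fibres over a neighbourhood of $s=0$.
There the direct image of $\FF$ is locally free and commutes with base
change, so (b) also holds near $s=0$. The bundle $\FF$ and the map in
(b) are equivariant for $(K^*)^E$. Hence (a) and (b) pass from a
translate $s^{-z}\cdot W_L$ to $W_L$.

For general partitions we use a theorem of Akin and Buchsbaum \cite{AB}.
In any characteristic, $\Sch^\lambda$ has a finite functorial resolution
$$0\to R_h\to\cdots\to R_0\to\Sch^\lambda\to0$$
in which each $R_j$ is a direct sum of tensor products of exterior
powers. Tensoring these resolutions, we obtain an exact complex of
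vector bundles $0\to\FF_\ell\to\cdots\to\FF_0\to\FF\to0$, where each
$\FF_j$ is a direct sum of bundles already treated. It stays exact on
$Y=W_L$ and on $Y=Z(\CC)$. The $\FF_j$ have no higher cohomology on $Y$.
So neither has $\FF$, and $H^0(Y,\FF_0)\to H^0(Y,\FF)$ is surjective.
Statement (b) for $\FF$ now follows from (b) for $\FF_0$, by
functoriality with respect to the maps $\OO_X^E\to\TS_{L_i}^\vee$.
\end{proof}

Wang's conjecture is the case $\lambda=(1,\dots,1)$ of the following
corollary.

\begin{corollary}\label{wang}
Over any field, for every partition $\lambda$ and every lattice
generalized permutohedron $P$, one has
$$H^q\bigl(W_L,\ \Sch^\lambda(\Omega^1_{W_L}(\log D))\otimes\LL_P\bigr)=0
\qquad\text{for all } q>0.$$
Moreover, $H^0(W_L,\Omega^p_{W_L}(\log D)\otimes\LL_P)$ is spanned by
the forms
$$t^m\; d\log(t_{i_1}/t_1)\wedge\dots\wedge d\log(t_{i_p}/t_1),
\qquad m\in P\cap\ZZ^E.$$
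\end{corollary}

\begin{proof}
By \cite[Thm.~8.8]{BEST} there is an exact sequence
$$0\to\Omega^1_{W_L}(\log D)\to\TS_L^\vee|_{W_L}\to\OO_{W_L}\to0 .$$
The first map sends $d\log(t_i/t_j)$ to $e_i-e_j$, and the second sends
every $e_i$ to $1$. The section $e_1$ splits the sequence. So
$\Sch^\lambda(\Omega^1_{W_L}(\log D))$ is a direct summand of
$\Sch^\lambda(\TS_L^\vee)|_{W_L}$, through the projection induced by
$e_i\mapsto d\log(t_i/t_1)$. Both claims follow from Theorem \ref{main}.
\end{proof}

The variety $X$ is itself $W_L$ for $L=K^E$. Its involution
$t\mapsto t^{-1}$ preserves nefness and exchanges $\TQ_{L_i}$ with
$\TS^\vee_{L_i^\perp}$. Theorem \ref{main} therefore also gives the
following.

\begin{corollary}
Over any field, the bundle
$\Sch^{\lambda^1}(\TQ_{L_1})\otimes\cdots\otimes
\Sch^{\lambda^k}(\TQ_{L_k})\otimes\LL_P$
has no higher cohomology on $X$.
\end{corollary}

\end{document}
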